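\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{ex}{Example}
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[Number of solutions to $a^x+b^y=c^z$]
{A short proof of the theorem of Le and Miyazaki on purely exponential equations with three terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le and Miyazaki proved that, when $c>1$ is given, only finitely many pairs of coprime integers $a,b>1$ allow two solutions of $a^x+b^y=c^z$ in positive integers $x,y,z$.
We give a short proof, which also shows that it is enough to fix the prime factors of $c$.
It uses a crude bound for $p$-adic linear forms in two logarithms, the $p$-adic Thue--Siegel--Roth theorem, and elementary congruences.
It needs neither the Subspace Theorem nor any earlier result on the equation, and no exceptional system is left to be solved.
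\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec-intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

Given relatively prime integers $a,b,c>1$, one expects very few triples $(x,y,z)$ of positive integers to satisfy the unit equation
\begin{equation}\label{abc}
a^x+b^y=c^z.
\end{equation}
Their number, which we write as $N(a,b,c)$, is finite by a theorem of Mahler \cite{Ma}.
The best possible uniform bound is due to Miyazaki and Pink \cite{MiyPi}: one has $N(a,b,c)\le 2$ unless $\{a,b\}=\{3,5\}$ and $c=2$.
The value $2$ is taken infinitely often, because
\begin{equation}\label{family}
2+(2^r-1)=2^r+1,\qquad 2^{r+2}+(2^r-1)^2=(2^r+1)^2
\end{equation}
for all $r\ge2$.
Scott and Styer \cite{ScSt} conjectured that, if perfect powers are excluded as bases, then $N(a,b,c)\le1$ outside this family and an explicit finite list.

Building on the study of this conjecture in \cite{MiyPi2,MiyPi3}, Le and Miyazaki \cite[Theorem 1]{LeMiy} reached the following result.

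\begin{thm}[Le and Miyazaki]\label{th-c}
Let $c>1$ be an integer.
Only finitely many pairs of integers $a,b>1$ with $a,b,c$ relatively prime satisfy $N(a,b,c)\ge2$.
\end{thm}

Their proof examines the system
\begin{equation}\label{sys}
a^x+b^y=c^z,\qquad a^X+b^Y=c^Z,\qquad (x,y,z)\ne(X,Y,Z),
\end{equation}
in five stages, of which the first three are taken from \cite{MiyPi3}.
\begin{itemize}
\item[(1)] Repeated use of $p$-adic linear forms in logarithms bounds $x,y,X,Y$ in terms of $c$.
\item[(2)] The theorem on the greatest prime factor of $U^m+V^n$ gives $\min\{x,y\}=\min\{X,Y\}=1$.
\item[(3)] A theorem of Bugeaud and Luca \cite{BuLu}, which rests on the Subspace Theorem, excludes $x=X$ and $y=Y$.
\item[(4)] Ridout's theorem \cite{Ri}, applied to real roots of powers of $c$, leaves only the system $a^2+b=c^z$, $a+b^2=c^Z$.
\item[(5)] That system is solved by a separate argument.
\end{itemize}
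More recently, Miyazaki, Scott and Styer \cite{MiyScSt} gave an effective proof for primes $c=2^r\cdot3+1$, again starting from (1) and (2).
We know of no other proof for general $c$.

Here we give a proof that passes through none of these five stages.
With no extra work it yields a stronger statement, which appears to be new.

\begin{thm}\label{th-S}
Let $S$ be a non-empty finite set of primes.
There are only finitely many triples of relatively prime integers $a,b,c>1$ such that all prime factors of $c$ lie in $S$ and $N(a,b,c)\ge2$.
\end{thm}

Theorem \ref{th-c} follows on taking for $S$ the set of prime factors of $c$.
The family \eqref{family} shows that some restriction on $c$ is necessary.
As in \cite{LeMiy}, the proof is ineffective.

The idea is to apply the Thue--Siegel--Roth theorem to $p$-adic roots of unity.
It says, roughly, that a fraction $u/v>1$ with small denominator cannot have small multiplicative order modulo a power of $c$ much larger than $u$.
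Suppose that $z\le Z$ in \eqref{sys}, and put $q=c^z$.
Both $a$ and $b$ have small order modulo $q$, so both are almost as large as $q$, and this forces $x=y=1$.
But then the fraction
\[
w=\frac{Xa+Yb}{X-Y},
\]
whose numerator is about $q$, turns out to have small order to a modulus of size about $q^2$.
This is impossible for the same reason.
In this argument ``small'' only has to mean bounded by a power of $\log q$, which is why stage (1) can be replaced by a crude estimate.

Several ingredients have precedents, although we prove them here.
Lemma \ref{lem-Delta} is known (see \cite[Lemma 3.3]{HuLe}), and bounds like those of Lemma \ref{lem-exp} were obtained by Hu and Le \cite{HuLe}.
The congruences \eqref{order}, and their combination with Lemma \ref{lem-lte}, are basic to the work of Miyazaki and Pink (see \cite{MiyPi2} and \cite[Lemma 4.4]{MiyPi3}).
For $v=1$ and fixed $n$, Lemma \ref{lem-key} is a case of a theorem of Bugeaud, Evertse and Gy\H{o}ry \cite[Theorem 2.1]{BuEvGy}, and we borrow their choice of binary form.
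The closest precedent for Section \ref{sec-4} is \cite[Lemma 5.11]{MiyScSt}.
There a congruence to a modulus near $q^2$ is found by the Euclidean algorithm when $c$ is a prime $2^r\cdot3+1$ and $\min\{X,Y\}=1$.
What we add is the use of the $p$-adic theorem to get $x=y=1$ at once, and the fraction $w$, which lets the same theorem finish the proof.

Section \ref{sec-2} states the results that we quote and derives the key estimate from them.
Section \ref{sec-3} reduces Theorem \ref{th-S} to the case $x=y=1$, and Section \ref{sec-4} settles that case.
We end with a comment on effectivity.

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Works of Bugeaud--Laurent and Ridout}\label{sec-2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

The set $S$ is fixed from now on.
We write $f\ll g$ if $|f|\le Cg$ for a constant $C$ that depends at most on $S$ and on any parameters shown as subscripts.
These constants need not be effectively computable.
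With $\nu_p$ the $p$-adic valuation, the $S$-part of a nonzero integer $m$ is
\[
[m]_S=\prod_{p\in S}p^{\,\nu_p(m)}.
\]

We quote two theorems.
The first is the bound of Bugeaud and Laurent \cite[Th\'eor\`eme 4]{BuLa}, specialized to rational integers and with the dependence on $p$ suppressed.

\begin{prop}\label{prop-BL}
Let $p$ be a prime, and let $a,b>1$ be coprime integers not divisible by $p$.
For all positive integers $m$ and $n$,
\[
\nu_p(a^m-b^n)\ll_p \log a\,\log b\,\log^2(m+n).
\]
\end{prop}

The second is Ridout's $p$-adic Thue--Siegel--Roth theorem \cite{Ri2}, in its classical formulation for binary forms.
See \cite[Ch.\,IX, Theorem 3]{Ma2}, or \cite[Proposition 3.1]{BuEvGy} for exactly this statement.

\begin{prop}\label{prop-Ri}
Let $F\in\mathbb Z[U,V]$ be a binary form of degree $d\ge2$ with nonzero discriminant, and let $\varepsilon>0$.
For all coprime integers $u,v$ with $F(u,v)\ne0$,
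\[
[F(u,v)]_S\ll_{F,\varepsilon}\frac{|F(u,v)|}{\max\{|u|,|v|\}^{\,d-2-\varepsilon}}.
\]
\end{prop}

We also use the elementary rule for lifting the exponent.

\begin{lem}\label{lem-lte}
Let $p$ be a prime, $n$ a positive integer, and $U,V$ distinct integers with $U\equiv V\not\equiv0\pmod p$.
If $p=2$, suppose that $n$ is odd or that $U\equiv V\pmod4$.
Then $\nu_p(U^n-V^n)=\nu_p(U-V)+\nu_p(n)$.
\end{lem}

Proposition \ref{prop-Ri} enters the proof only through the next estimate.

\begin{lem}\label{lem-key}
For all coprime integers $u>v\ge1$ and all integers $n\ge1$,
\[
[u^n-v^n]_S\ll n\,v\,u^{5/4}.
\]
\end{lem}

\begin{proof}
Put $E=2\prod_{p\in S}(p-1)$, and let $p\in S$ divide $u^n-v^n$.
Then $p\nmid uv$, so $u^E\equiv v^E\equiv1$ modulo $p$, and also modulo $4$ if $p=2$.
By Lemma \ref{lem-lte},
\[
\nu_p(u^n-v^n)\le\nu_p(u^{En}-v^{En})=\nu_p(u^E-v^E)+\nu_p(n).
\]
Hence $[u^n-v^n]_S\le n\,[u^E-v^E]_S$.
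The form $F=V(U^E-V^E)$ depends only on $S$, has degree $E+1$ and has no repeated factor.
So Proposition \ref{prop-Ri} with $\varepsilon=1/4$ gives
\begin{equation}\label{roth}
[u^E-v^E]_S\le[F(u,v)]_S\ll\frac{v\,u^E}{u^{E-5/4}}=v\,u^{5/4},
\end{equation}
and the lemma follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{th-S}: reduction to $x=y=1$}\label{sec-3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $(a,b,c)$ be a triple as in Theorem \ref{th-S}, and take a solution of \eqref{sys} with $z\le Z$.
A prime dividing two of $a,b,c$ would divide the third, so they are pairwise coprime.
Put
\[
q=c^z,\qquad L=\log q,\qquad \Delta=|xY-Xy|.
\]
Then $q\ge5$ and $q\mid c^Z$.
Since $a,b,c\le q$, the theorem will follow once we show that $q\ll1$.

\begin{lem}\label{lem-Delta}
$\Delta\ne0$.
\end{lem}

\begin{proof}
Otherwise write $x/X=y/Y=r/s$ in lowest terms.
The integers $A=a^{x/r}$ and $B=b^{y/r}$ satisfy
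\[
A^r+B^r=q,\qquad A^s+B^s=c^Z,
\]
and $r<s$ because the two solutions are distinct and $z\le Z$.
The residue $\theta=AB^{-1}$ modulo $q$ satisfies $\theta^r\equiv\theta^s\equiv-1$, so $(-1)^s\equiv\theta^{rs}\equiv(-1)^r$.
Thus the coprime integers $r$ and $s$ have the same parity.
Hence both are odd, and $s\ge3$.
Now $(-\theta)^r\equiv(-\theta)^s\equiv1$ gives $\theta\equiv-1$, that is, $q\mid A+B$.
Lemma \ref{lem-lte} with $(U,V)=(A,-B)$ shows that $\nu_p(c^Z)=\nu_p(A+B)+\nu_p(s)$ for every prime $p\mid c$.
Therefore $A^s+B^s\le s(A+B)$.
This is false, since $A^{s-1},B^{s-1}\ge2^{s-1}>s$.
\end{proof}

\begin{lem}\label{lem-exp}
$\max\{X,Y\}\ll L^3$ and $\Delta\ll L^4$.
\end{lem}

\begin{proof}
Put $H=\max\{X,Y\}$.
The number $c^Z$ exceeds $2^H$ and divides $a^{2X}-b^{2Y}$.
As $\log a,\log b<L$, Proposition \ref{prop-BL} gives
\[
H\log2<\sum_{p\mid c}\nu_p(a^{2X}-b^{2Y})\log p\ll L^2\log^2(4H)\ll L^2H^{1/3}.
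\]
Hence $H\ll L^3$.
Also $2^x,2^y<q$, so $\Delta\le H\max\{x,y\}\ll L^4$.
\end{proof}

\begin{lem}\label{lem-large}
There is a constant $K$, depending only on $S$, such that $q>K$ implies
\[
\min\{a,b\}>q^{3/4}\quad\text{and}\quad x=y=1.
\]
\end{lem}

\begin{proof}
By \eqref{sys}, we have $a^{2x}\equiv b^{2y}$ and $a^{2X}\equiv b^{2Y}$ modulo $q$.
Hence $a^{2xY}\equiv b^{2yY}\equiv a^{2Xy}$ and $b^{2Xy}\equiv a^{2xX}\equiv b^{2xY}$, so that
\begin{equation}\label{order}
a^{2\Delta}\equiv b^{2\Delta}\equiv1\pmod q.
\end{equation}
Let $h=\min\{a,b\}$.
Since $\Delta\ne0$, Lemma \ref{lem-key} applies with $(u,v,n)=(h,1,2\Delta)$.
Together with Lemma \ref{lem-exp}, it gives
\[
q\le[h^{2\Delta}-1]_S\ll L^4h^{5/4}.
\]
If $h\le q^{3/4}$, then $q^{1/16}\ll(\log q)^4$, and so $q\ll1$.
If $h>q^{3/4}$, then $a^2$ and $b^2$ both exceed $q=a^x+b^y$, and so $x=y=1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%
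\section{Proof of Theorem \ref{th-S} for the case $x=y=1$}\label{sec-4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

We may assume that $q>K$.
Then $x=y=1$, and $X\ne Y$ by Lemma \ref{lem-Delta}.
Interchanging $a$ and $b$ if necessary, we have
\[
a+b=q,\qquad a^X+b^Y=c^Z,\qquad \Delta=X-Y>0.
\]
Define coprime positive integers $u$ and $v$ by
\[
\frac uv=w=\frac{Xa+Yb}{\Delta}.
\]
Then $u>v$, $u<Xq$ and $v\le\Delta<X$.

\begin{lem}\label{lem-w}
$a^2<\Delta^2\,[u^{2\Delta}-v^{2\Delta}]_S$.
\end{lem}

\begin{proof}
Put $t=q/\Delta$.
Since $a+b=q$, we have
\[
a=w-Yt,\qquad -b=w-Xt.
\]
Let $M$ be the numerator of $t$ in lowest terms, so that $M\mid q$ and $q\mid\Delta M$.
We take congruences in the ring of rational numbers with denominator coprime to $M$.
This ring contains $t$ and $w=a+Yt$, and $t\equiv0\pmod M$.
By the binomial theorem,
\begin{align*}
a^X&=(w-Yt)^X\equiv w^{X-1}(w-XYt)\pmod{M^2},\\
(-b)^Y&=(w-Xt)^Y\equiv w^{Y-1}(w-XYt)\pmod{M^2}.
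\end{align*}
The last factor is the same in both lines, and so
\[
c^Z=a^X+b^Y\equiv w^{Y-1}(w-XYt)\bigl(w^{\Delta}+(-1)^Y\bigr)\pmod{M^2}.
\]
Both $w$ and $w-XYt$ are congruent to $a$ modulo $M$, hence invertible modulo $M^2$.
Therefore $w^\Delta\equiv\pm1$ modulo $D=\gcd(M^2,c^Z)$.
Thus $D$ divides $u^{2\Delta}-v^{2\Delta}$, and as all its prime factors lie in $S$,
\[
D\le[u^{2\Delta}-v^{2\Delta}]_S.
\]
On the other hand, $q\mid\Delta M$, and $q^2$ and $c^Z$ are both powers of $c$.
Hence
\[
\Delta^2D\ge\gcd(q^2,c^Z)=\min\{q^2,c^Z\}>a^2,
\]
where the last step uses $q>a$ and $X\ge2$.
\end{proof}

Lemmas \ref{lem-large}, \ref{lem-w} and \ref{lem-key}, in this order, now give
\[
q^{3/2}<a^2<\Delta^2\,[u^{2\Delta}-v^{2\Delta}]_S\ll\Delta^3\,v\,u^{5/4}<X^4(Xq)^{5/4}.
\]
So $q\ll X^{21}$, and Lemma \ref{lem-exp} yields $q\ll(\log q)^{63}$.
Hence $q\ll1$, which proves Theorem \ref{th-S}, and with it Theorem \ref{th-c}.
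\qed

\begin{ex}\rm
For $3+10=13$ and $3^7+10=13^3$, we have $q=13$, $\Delta=6$ and $w=31/6$.
The number $a^{\Delta}-1=728$ is divisible by $13$ but not by $13^2$.
Passing from $a$ to $w$ doubles the precision, since $31^6-6^6$ is a multiple of $31^2+31\cdot6+6^2=7\cdot13^2$.
\end{ex}

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

The only ineffective step above is \eqref{roth}, and a weaker inequality would do.
Suppose that its right-hand side is replaced by $v^{\kappa}u^{\lambda}$.
Up to powers of $\log q$, Section \ref{sec-3} then gives $a,b\gg q^{1/\lambda}$, and for $\lambda<2$ Section \ref{sec-4} gives $a^2\ll q^{\lambda}$.
These bound $q$ as soon as $\lambda^2<2$.
So a solution of the following problem for a given $S$ would make Theorem \ref{th-S} effective for that $S$.

\begin{prob}\rm
With $E=2\prod_{p\in S}(p-1)$, give explicit positive constants $C$, $\kappa$ and $\lambda<\sqrt2$ such that $[u^E-v^E]_S\le C\,v^{\kappa}u^{\lambda}$ for all coprime integers $u>v\ge1$.
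\end{prob}

\end{document}
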